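\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\colv}{\mathrm{cl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fR}{\mathfrak R}
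\newcommand{\gate}{\mathfrak g}

\title[Every HHG is a combinatorial HHG]{A Combinatorial Structure for Every Hierarchically Hyperbolic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hierarchically hyperbolic group is a combinatorial hierarchically hyperbolic group, and in particular has a structure with wedges and clean containers. For spaces, we determine exactly when the analogous statement holds: a quasigeodesic space is quasi-isometric to a combinatorial HHS if and only if it has an HHS structure whose orthogonality relation has bounded ladders. We construct an HHS with no such structure. The proofs rest on a variant of Kalmbach's construction of orthomodular lattices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The criterion of Behrstock, Hagen, Martin and Sisto \cite{BHMS} derives hierarchical hyperbolicity from a simplicial complex with hyperbolic links, called a \emph{combinatorial HHS}. It has become one of the main sources of hierarchically hyperbolic spaces (HHSs) and groups (HHGs). Hagen, Mangioni and Sisto \cite{HMS} asked whether every HHS comes from this criterion. They proved that it does when the structure has four additional properties: weak wedges, clean containers, orthogonals for non-split domains, and dense product regions. For groups they also assume that there are finitely many orbits of tuples of pairwise orthogonal domains. They left open whether any hypothesis is really needed. We show that, for groups, none is.

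\begin{thmintro}[see Theorem~\ref{thm:hhg}]\label{intro:groups}
Every hierarchically hyperbolic group $G$ is a combinatorial HHG. More precisely, $G$ acts on a combinatorial HHS $(X,\cW)$ with simplicial wedges and simplicial containers, the action on $X$ has finitely many orbits of links, and the action on $\cW$ is metrically proper and cobounded.

In particular, $G$ has an HHG structure with wedges, clean containers and the strong orthogonal property.
\end{thmintro}

Thus wedges and clean containers, which have been frequent hypotheses since their introduction in \cite{BR} and \cite{ABD}, can always be arranged by changing the HHG structure.

For spaces there is one obstruction. A \emph{ladder} of length $k$ consists of domains $U_1,\dots,U_k$ and $V_1,\dots,V_k$ such that
\[
U_i\perp V_j\ \text{ for all } i<j,\qquad U_i\not\perp V_i\ \text{ for all } i.
\]
An HHS has \emph{bounded ladders} if, for some $\beta$, there is a bound on the length of ladders all of whose coordinate spaces have diameter greater than $\beta$.

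\begin{thmintro}[see Theorem~\ref{thm:main} and Lemma~\ref{lem:admissible}]\label{intro:spaces}
Let $(\cZ,\fS)$ be an HHS with bounded ladders. Then there are a combinatorial HHS $(X,\cW)$, with simplicial wedges and simplicial containers, and a quasi-isometry $f\colon\cW\to\cZ$. Any group acting on $(\cZ,\fS)$ by automorphisms acts on $(X,\cW)$, and $f$ is coarsely equivariant.
\end{thmintro}

Ladders are bounded in the presence of wedges and clean containers. They are also bounded in the presence of weak wedges, clean containers and dense product regions. Hence Theorem~\ref{intro:spaces} contains \cite[Theorem 1]{HMS}, and shows that the central hypothesis of that theorem, orthogonals for non-split domains, can be deleted. Under either set of assumptions our structure also retains all the large coordinate spaces of $\fS$, with their nesting and orthogonality relations.

\subsection*{An exact converse}
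The hypothesis of Theorem~\ref{intro:spaces} is the right one.

\begin{thmintro}\label{intro:equivalence}
The following are equivalent for a quasigeodesic space $\cZ$.
\begin{enumerate}
\item $\cZ$ is quasi-isometric to $\cW$ for some combinatorial HHS $(X,\cW)$.
\item $\cZ$ has an HHS structure with bounded ladders.
\item $\cZ$ is quasi-isometric to $\cW$ for some combinatorial HHS $(X,\cW)$ with simplicial wedges and simplicial containers.
\item $\cZ$ has an HHS structure with wedges, clean containers and the strong orthogonal property.
\item $\cZ$ has an HHS structure with wedges and clean containers.
\end{enumerate}
\end{thmintro}

The equivalence of (3) and (4) is \cite[Theorem 2]{HMS}. The example in \cite[Section 10]{HMS} defeats the construction used there, but it has wedges and clean containers, so it satisfies all five conditions. Our next result shows that the conditions can fail, so the question of \cite{HMS} has a negative answer for spaces.

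\begin{thmintro}\label{intro:counterexample}
There is an HHS which is not quasi-isometric to any combinatorial HHS. It has one HHS structure with wedges, and another with clean containers.
\end{thmintro}

Finally, we answer the existence part of the lattice-theoretic question that closes \cite{HMS}: every ortholattice of finite height embeds, preserving order, orthogonality and their negations, in an orthomodular lattice of finite height (Corollary~\ref{cor:lattice}).

\subsection*{Relation to earlier work}
We follow the general plan of \cite{HMS}, and borrow three devices from it: adding vertices that record points of the space, joining maximal simplices with a threshold that depends on a co-level, and proving that links are undistorted by retracting onto them. The complex itself is different. Its vertices are formal differences, as in Kalmbach's embedding of a lattice in an orthomodular lattice \cite{Kal}, and its simplices are governed by nested sets in the spirit of \cite{DP}. Merging domains that orthogonality cannot tell apart is akin to the maximisation procedure of \cite{ABD}, and closing up under orthogonal complements goes back to \cite{HS} in the cubical setting. Theorem~\ref{intro:groups} relies on the eyries of Petyt and Spriano \cite{PS}. Theorem~\ref{intro:counterexample} relies on Bowditch's rigidity theorem for products of trees \cite{Bow18}, which was applied to coarse medians in \cite{FS}. Embeddings of arbitrary orthogonality graphs in orthomodular lattices were obtained in \cite{HSS}.

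\subsection*{Outline of the paper}
Sections~\ref{sec:background} and~\ref{sec:chhs} fix conventions. Section~\ref{sec:statement} states the main technical result, Theorem~\ref{thm:main}. We construct $(X,\cW)$ in Section~\ref{sec:construction} and verify the axioms in Section~\ref{sec:proof}. Section~\ref{sec:groups} treats groups, and Section~\ref{sec:equivalence} proves Theorem~\ref{intro:equivalence}. Section~\ref{sec:why} contains the counterexample and the application to lattices.

\section{Background on hierarchical hyperbolicity}\label{sec:background}

\subsection{Axioms and useful facts}
We use \cite[Definition 1.1]{BHS}. Thus an HHS $(\cZ,\fS)$ is a quasigeodesic space with a set $\fS$ of \emph{domains}, related by nesting $\nest$, orthogonality $\perp$ or transversality $\pitchfork$. Each domain $U$ has a geodesic hyperbolic \emph{coordinate space} $\cC U$ and a projection $\pi_U\colon\cZ\to 2^{\cC U}$. As usual, structures are normalised, so that the projections are uniformly coarsely surjective \cite[Remark 1.3]{BHS}.

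We say that $\rho^V_U$ \emph{is defined} if $V\propnest U$ or $V\pitchfork U$, that is, if $U$ is neither nested in nor orthogonal to $V$. In this case it is a bounded subset of $\cC U$. For non-empty $P,Q\subseteq\cC U$ we write $d_U(P,Q)=\diam(P\cup Q)$, which satisfies the triangle inequality, and we abbreviate $\pi_U(x)$ to $x$ inside $d_U$. We write $[x,y]_U$ for any geodesic from $\pi_U(x)$ to $\pi_U(y)$.

There are constants $E\geq1$ and $N_0$ for which the following standard facts hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:basic} The spaces $\cC U$ are $E$--hyperbolic, the maps $\pi_U$ are $(E,E)$--coarsely Lipschitz and $E$--coarsely surjective, and the sets $\pi_U(x)$ and $\rho^V_U$ are non-empty of diameter at most $E$. If $V\nest U\perp T$ then $V\perp T$. Nesting chains and pairwise orthogonal families have at most $N_0$ elements \cite[Lemma 2.1]{BHS}.
\item\label{H:rho} If $V\nest T$ or $V\perp T$, and both $\rho^V_U$ and $\rho^T_U$ are defined, then $d_U(\rho^V_U,\rho^T_U)\le E$ (the consistency axiom and \cite[Lemma 1.5]{DHS}).
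\item\label{H:bgi} If $\rho^V_U$ is defined and $d_V(x,y)>E$, then $\rho^V_U$ lies in the $E$--neighbourhood of $[x,y]_U$ (consistency and bounded geodesic image).
\item\label{H:product} For $T\in\fS$ and $x,y\in\cZ$ there is a point $z=\gate_T(x,y)$ with $d_U(z,x)\le E$ if $U\nest T$, with $d_U(z,y)\le E$ if $U\perp T$, and with $d_U(z,\rho^T_U)\le E$ otherwise \cite[Section 5]{BHS}.
\item\label{H:df} (Uniqueness.) A bound on $\sup_U d_U(x,y)$ gives a bound on $d(x,y)$. (Distance formula.) For each sufficiently large $s$, the distance $d(x,y)$ agrees, up to multiplicative and additive errors depending on $s$, with the sum of those $d_U(x,y)$ that are at least $s$ \cite[Theorem 4.5]{BHS}.
\item\label{H:passing} For $K\geq E$, the number of $\nest$--maximal elements of $\{U:d_U(x,y)>K\}$ is bounded in terms of $K$ (passing up, \cite[Lemma 2.5]{BHS}).
\item\label{H:median} There is a coarse median $\mu\colon\cZ^3\to\cZ$ of finite rank such that $\pi_U(\mu(x,y,z))$ is $E$--close to each of $[x,y]_U$, $[y,z]_U$ and $[x,z]_U$ \cite[Theorem 7.3]{BHS}. It is coarsely Lipschitz, and we take it to be symmetric with $\mu(x,x,y)=x$.
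\end{enumerate}

Given $\beta\geq E$, we call a domain \emph{big} if its coordinate space has diameter greater than $\beta$, and write $\fB$ for the set of big domains.

\begin{lemma}[Realisation]\label{lem:realisation}
For all $\beta$ and $\kappa$ there is $\theta$ with the following property. For each $U\in\fB$, let $b_U\subseteq\cC U$ be a non-empty set of diameter at most $\kappa$. Suppose that each pair of distinct non-orthogonal big domains can be ordered as $(U,V)$ so that either
\begin{enumerate}[label=(\alph*)]
\item $\rho^V_U$ is defined and $d_U(b_U,\rho^V_U)\le\kappa$; or
\item some $x\in\cZ$ has $d_U(x,b_U)\le\kappa$ and $d_V(x,b_V)\le\kappa$.
\end{enumerate}
Then some $z\in\cZ$ has $d_U(z,b_U)\le\theta$ for all $U\in\fB$.
\end{lemma}

\begin{proof}
Choose $b_U$ arbitrarily for $U\notin\fB$. By the realisation theorem \cite[Theorem 3.1]{BHS}, it suffices to check the consistency inequalities with a uniform constant. For a pair involving a domain outside $\fB$ they hold with constant $\beta$. Condition (a) is itself the required inequality. In case (b) the inequality follows from the one for $x$. This is immediate for a transverse pair. If $V\propnest U$ and $b_U$ is far from $\rho^V_U$, then bounded geodesic image shows that $b_U$ and $\pi_U(x)$ have coarsely the same projection to $\cC V$.
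\end{proof}

\begin{lemma}[Crossing]\label{lem:crossing}
There is $L_0$ with the following property. If $[x_1,x_2]_U$ and $[x_3,x_4]_U$ are at distance at least $L_0$, and $[x_1,x_3]_V$ and $[x_2,x_4]_V$ are at distance at least $L_0$, then $U\perp V$.
\end{lemma}

\begin{proof}
For large $L_0$, thinness of quadrilaterals excludes $U=V$. If $\rho^V_U$ is defined then, as $d_V(x_1,x_2)$ and $d_V(x_3,x_4)$ exceed $E$, \ref{H:bgi} places it $E$--close to both $[x_1,x_2]_U$ and $[x_3,x_4]_U$. This is impossible. Symmetrically, $\rho^U_V$ is not defined.
\end{proof}

We also recall the properties of HHS structures mentioned in the introduction. The structure has:
\begin{itemize}
\item \emph{wedges} if any two domains with a common nested domain have a greatest one;
\item \emph{weak wedges} if any two such domains have a common nested domain in which all their common $\nest$--minimal domains are nested;
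\item \emph{clean containers} if, for $U\propnest T$, the set $\{V\nest T:V\perp U\}$ is empty or has a greatest element;
\item the \emph{strong orthogonal property} if that set is never empty;
\item \emph{dense product regions} if, for non-minimal $U$, the union of the sets $\rho^V_U$ with $V\propnest U$ is uniformly coarsely dense in $\cC U$.
\end{itemize}

\subsection{Groups acting on HHSs}
A group $G$ acting \emph{by automorphisms} acts on $\fS$ preserving the relations, acts on $\bigsqcup_U\cC U$ by isometries $g\colon\cC U\to\cC(gU)$, and quasi-acts on $\cZ$. Following \cite[Section 2.1]{DHS2}, we take $g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^V_U=\rho^{gV}_{gU}$. A finitely generated group $G$ is an \emph{HHG} if it has such an action on an HHS structure $(G,\fS)$, where $G$ carries a word metric and acts on itself by left multiplication, with finitely many orbits of domains.

\begin{thm}[Eyries, {\cite[Theorem 5.1]{PS}}]\label{thm:eyries}
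Let $(G,\fS)$ be an HHG and let $H\le G$ be any subgroup. There is a finite $H$--invariant set of pairwise orthogonal domains, the \emph{eyries} of $H$, such that $H$ has unbounded projection to each eyrie, and every domain to which $H$ has unbounded projection is nested in an eyrie.
\end{thm}

\section{Combinatorial HHSs}\label{sec:chhs}

Let $X$ be a flag simplicial complex. For a set $\Lambda$ of vertices, $\Lk(\Lambda)$ is spanned by the vertices adjacent to every vertex of $\Lambda$. The empty set counts as a simplex, with link $X$. By a \emph{link} we mean the link of a simplex, and $\star$ denotes the join.

An \emph{$X$--graph} is a graph $\cW$ whose vertices are the maximal simplices of $X$. The graph $X^{+\cW}$ is obtained from the $1$--skeleton of $X$ by joining all vertices of $\sigma$ to all vertices of $\tau$ whenever $\sigma$ and $\tau$ are $\cW$--adjacent. For a simplex $\Delta$, let $\Sat(\Delta)$ be the set of vertices of all simplices with the same link as $\Delta$. Let $Y_\Delta$ be the subgraph of $X^{+\cW}$ induced by the complement of $\Sat(\Delta)$, and let $\cC(\Delta)\subseteq Y_\Delta$ be the subgraph induced by $\Lk(\Delta)$.

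\begin{defn}[\cite{BHMS}]\label{defn:chhs}
The pair $(X,\cW)$ is a \emph{combinatorial HHS} if there are $n$ and $\delta$ such that:
\begin{enumerate}
\item\label{c:complexity} chains of links have at most $n$ members;
\item\label{c:hyp} for each non-maximal $\Delta$, the graph $\cC(\Delta)$ is $\delta$--hyperbolic and $(\delta,\delta)$--quasi-iso\-met\-ric\-ally embedded in $Y_\Delta$;
\item\label{c:wedge} if $\Sigma,\Delta$ are non-maximal and some non-maximal $\Gamma$ has $\Lk(\Gamma)\subseteq\Lk(\Sigma)\cap\Lk(\Delta)$ and $\diam\,\cC(\Gamma)\geq\delta$, then there is $\Pi\supseteq\Sigma$ with $\Lk(\Pi)\subseteq\Lk(\Delta)$ and $\Lk(\Gamma)\subseteq\Lk(\Pi)$ for all such $\Gamma$;
\item\label{c:full} if distinct non-adjacent vertices $v,w\in\Lk(\Delta)$ lie in $\cW$--adjacent maximal simplices, then they lie in $\cW$--adjacent maximal simplices containing $\Delta$.
\end{enumerate}
\end{defn}

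\begin{thm}[{\cite[Theorem 1.18 and Remark 1.19]{BHMS}}]\label{thm:BHMS}
If $(X,\cW)$ is a combinatorial HHS then $\cW$ is an HHS. Its domains are the non-empty links, its coordinate spaces are the graphs $\cC(\Delta)$, nesting is inclusion, and two links are orthogonal when every vertex of one is adjacent to every vertex of the other.

If a group $G$ acts on $X$ with finitely many orbits of links, inducing a metrically proper and cobounded action on $\cW$, then this gives an HHG structure on $G$.
\end{thm}

In the last situation $G$ is called a \emph{combinatorial HHG}. Following \cite{HMS}, we say that $X$ has \emph{simplicial wedges} if for all simplices $\Sigma,\Delta$ there is a simplex $\Pi\supseteq\Sigma$ with $\Lk(\Pi)=\Lk(\Sigma)\cap\Lk(\Delta)$. It has \emph{simplicial containers} if $\Lk(\Lk(\Delta))$ is a link for every simplex $\Delta$. Simplicial wedges imply Definition~\ref{defn:chhs}.\eqref{c:wedge}. They have the following further consequences (compare \cite[Section 8]{HMS}).

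\begin{lemma}\label{lem:wedges-imply}
Suppose that $X$ has simplicial wedges and that its simplices have at most $m$ vertices.
\begin{enumerate}
\item Chains of links have at most $m+1$ members.
\item Any intersection of links is a link. In particular, $X$ has simplicial containers.
\item If $\Lk(\Delta)\subsetneq\Lk(\Sigma)$, then $\Lk(\Sigma)\cap\Lk(\Lk(\Delta))\neq\emptyset$.
\end{enumerate}
Hence, if $(X,\cW)$ is a combinatorial HHS, the structure on $\cW$ has wedges, clean containers and the strong orthogonal property.
\end{lemma}

\begin{proof}
By simplicial wedges, a strictly decreasing chain of links comes from a strictly increasing chain of simplices. This proves (1). It follows that any intersection of links is a finite intersection, which proves (2). For (3), take $\Pi\supsetneq\Sigma$ with $\Lk(\Pi)=\Lk(\Delta)$; any vertex of $\Pi-\Sigma$ lies in the intersection. Wedges are given by $\Lk(\Sigma)\cap\Lk(\Delta)$, and clean containers by $\Lk(\Sigma)\cap\Lk(\Lk(\Delta))$.
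\end{proof}

\section{Combinatorial hyperbolicity from hierarchical hyperbolicity}\label{sec:statement}

Fix an HHS $(\cZ,\fS)$ and a threshold $\beta\geq E$. For $A\subseteq\fB$ and $T\in\fS$ set
\[
A^\perp=\{U\in\fB:U\perp V\text{ for all }V\in A\},\qquad \fB_T=\{U\in\fB:U\nest T\}.
\]
For $T\in\fB$ we write $T^\perp=\{T\}^\perp$. Our construction depends on a set $\fR\subseteq\fB$ of domains that we wish to retain.

\begin{defn}[Admissibility]\label{defn:admissible}
The \emph{basic sets} for $\fR$ are the sets $T^\perp$ with $T\in\fB$ and the sets $\fB_T$ with $T\in\fR$. Let $\cF(\fR)$ be the family of all intersections of basic sets, including the empty intersection $\fB$. We call $\fR$ \emph{admissible} if chains in $\cF(\fR)$ have bounded length.
\end{defn}

\begin{rem}\label{rem:finite-intersections}
To check admissibility, it suffices to bound the length of sequences of basic sets with $\fB\supsetneq H_1\supsetneq H_1\cap H_2\supsetneq\cdots$. Indeed, given a chain $F_0\supsetneq F_1\supsetneq\cdots$ in $\cF(\fR)$, take $H_i$ to contain $F_i$ but not $F_{i-1}$. Given such a bound, every member of $\cF(\fR)$ is a finite intersection of basic sets. The same applies to any other family of sets whose intersections give $\cF(\fR)$.
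\end{rem}

\begin{lemma}\label{lem:admissible}\leavevmode
\begin{enumerate}
\item The set $\fR=\emptyset$ is admissible if and only if ladders of big domains have bounded length.
\item Suppose that $\fS$ has clean containers, and either wedges, or weak wedges and dense product regions. If $\beta$ is large enough then $\fR=\fB$ is admissible. In particular, $\fS$ has bounded ladders.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $\fB\supseteq V_k^\perp\supseteq V_k^\perp\cap V_{k-1}^\perp\supseteq\dots\supseteq V_k^\perp\cap\dots\cap V_1^\perp$ is strictly decreasing exactly when there are $U_1,\dots,U_k\in\fB$ forming a ladder with $V_1,\dots,V_k$.

(2) We claim that if $\fB_T\cap\fB_{T'}\neq\emptyset$, then it equals $\fB_{T''}$ for some $T''\nest T,T'$. With wedges this is clear. Otherwise let $T''$ be a weak wedge, and suppose that $U\in\fB_T\cap\fB_{T'}$ is not nested in $T''$. Then $U$ is not $\nest$--minimal, and every $\nest$--minimal $V\nest U$ is nested in $T''$. So $\rho^{T''}_U$ is defined and is $E$--close to each such $\rho^V_U$. By \ref{H:rho} and dense product regions, $\cC U$ has uniformly bounded diameter. This contradicts $U\in\fB$ if $\beta$ is large.

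By clean containers, every non-empty basic set has the form $\fB_T$ with $T\in\fS$. So the non-empty terms of a sequence as in Remark~\ref{rem:finite-intersections} yield a strictly decreasing chain of domains, and there are at most $N_0$ of them. Finally, subsets of admissible sets are admissible.
\end{proof}

\subsection{The main theorem}
By Lemma~\ref{lem:admissible}, Theorem~\ref{intro:spaces} is the case $\fR=\emptyset$ of the following.

\begin{thm}\label{thm:main}
Let $(\cZ,\fS)$ be an HHS and let $\fR\subseteq\fB$ be admissible. There are a combinatorial HHS $(X,\cW)$, with simplicial wedges and simplicial containers, and a quasi-isometry $f\colon\cW\to\cZ$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If a group $G$ acts on $(\cZ,\fS)$ by automorphisms preserving $\fR$, then $G$ acts on $(X,\cW)$ and $f$ is coarsely equivariant.
\item If $\fR=\fB$, then $\fB$ embeds in the set of domains of $\cW$, preserving nesting, orthogonality and transversality. Corresponding coordinate spaces are uniformly quasi-isometric, and all other coordinate spaces of $\cW$ are uniformly bounded.
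\end{enumerate}
\end{thm}

\begin{proof}[Outline of the proof]
If $\fB=\emptyset$ then $\cZ$ is bounded and we take $X$ to be a point, so assume that $\fB\neq\emptyset$. The pair $(X,\cW)$ and the map $f$ are built in Section~\ref{sec:construction}. Proposition~\ref{prop:wedges} gives simplicial wedges. With Lemma~\ref{lem:wedges-imply}, this yields simplicial containers and conditions \eqref{c:complexity} and \eqref{c:wedge} of Definition~\ref{defn:chhs}. Condition \eqref{c:full} is Lemma~\ref{lem:full}, and condition \eqref{c:hyp} follows from Lemmas~\ref{lem:bounded-links}, \ref{lem:qi-embedded} and~\ref{lem:hyperbolic}. The map $f$ is a quasi-isometry by Lemma~\ref{lem:qi}. Item (i) is Lemma~\ref{lem:equivariance}, and item (ii) is Lemma~\ref{lem:recover}.
\end{proof}

\section{Construction of the combinatorial HHS}\label{sec:construction}

\subsection{The guiding idea}
A subsurface $A$ of a surface $B$ has a complement $B-A$. In a general HHS there may be no domain that plays this role, and that is what obstructs the construction of \cite{HMS}. We therefore use formal differences $(B,A)$ as vertices. A maximal simplex will be a decomposition of $\fB$ into formal differences, organised by a forest. We then label each vertex by a point of $\cZ$, which specifies the coordinates in the domains that lie in $B$ and are orthogonal to $A$.

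\subsection{The gap complex}\label{subsec:gaps}
This subsection and Subsection~\ref{subsec:wedges} use only the following data:
\begin{itemize}
\item a non-empty set $\fB$ with a symmetric irreflexive relation $\perp$;
\item a family $\cF$ of subsets of $\fB$, closed under arbitrary intersections and containing each $\{U\}^\perp$, in which chains have at most $N$ non-empty members.
\end{itemize}
For Theorem~\ref{thm:main} we take $\cF=\cF(\fR)$. Note that $A^\perp\in\cF$ for every $A\subseteq\fB$. We write $A\perp A'$ if $A\subseteq A'^\perp$.

Connectedness and components of subsets of $\fB$ refer to the graph in which two elements are joined when they are \emph{not} orthogonal. A \emph{piece} is a non-empty connected member of $\cF$. A \emph{multipiece} is a possibly empty set all of whose components are pieces.

\begin{lemma}\label{lem:pieces}\leavevmode
\begin{enumerate}
\item Members of $\cF$, intersections of two multipieces, and unions of two orthogonal multipieces are multipieces.
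\item Each non-empty connected set $A$ lies in a piece $\overline A$ which is contained in every multipiece containing $A$.
\item A family of pairwise orthogonal pieces has at most $N$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
A component $A$ of $F\in\cF$ equals $F\cap(F-A)^\perp$, so it lies in $\cF$. The other two sets in (1) are unions of pairwise orthogonal members of $\cF$. For (2), let $\overline A$ be the intersection of all members of $\cF$ containing $A$; it is connected by (1). For (3), if $A_1,\dots,A_k$ are pairwise orthogonal then the sets $(A_{j+1}\cup\dots\cup A_k)^\perp$, for $1\le j\le k$, are non-empty and strictly increasing.
\end{proof}

We write $\overline U$ for $\overline{\{U\}}$. The components of $\fB$ are pieces, which we call \emph{roots}.

\begin{defn}[Gaps]\label{defn:gap}
A \emph{gap} is a pair $a=(B,A)$, where the \emph{top} $B$ is a piece and the \emph{bottom} $A\subsetneq B$ is a multipiece. We associate to it the multipiece $a^\perp=A\cup B^\perp$.

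The \emph{gap complex} $\bar X$ is the flag complex whose vertices are the gaps, where $a=(B,A)$ and $a'=(B',A')$ are adjacent if
\[
B\subseteq A',\qquad\text{or}\qquad B'\subseteq A,\qquad\text{or}\qquad B\perp B'.
\]
The \emph{cell} of a gap $c=(C,D)$ is the set of gaps $[c]=\{a=(B,A):B\subseteq C,\ D\subseteq a^\perp\}$.
\end{defn}

Since tops are connected, $a$ and $a'$ are adjacent exactly when $B\subseteq a'^\perp$ or $B'\subseteq a^\perp$. No gap is adjacent to itself, and $c\in[c]$. We also have:
\begin{equation}\label{eq:cell}
\text{if $a\in[c]$ and $c'$ is adjacent to $c$, then $c'$ is adjacent to $a$.}
\end{equation}
Indeed, writing $c'=(C',D')$, either $B\subseteq C\subseteq c'^\perp$, or $C'\subseteq D\subseteq a^\perp$.

A \emph{nest} is a set $\cN$ of pieces which contains the roots, and in which any two members are orthogonal or comparable under inclusion. Chains and antichains in $\cN$ have at most $N$ members, so $|\cN|\le N^2$. For $B\in\cN$, let $B^-$ be the union of the members of $\cN$ properly contained in $B$. Its components are the maximal such members, so $B^-\neq B$ because $B$ is connected. The gaps $(B,B^-)$ with $B\in\cN$ are pairwise adjacent, and we denote the simplex they span by $g(\cN)$.

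For a simplex $\Sigma$ of $\bar X$, let $\cN(\Sigma)$ consist of the roots, the tops of the vertices of $\Sigma$, and the components of their bottoms.

\begin{lemma}[Decomposition of links]\label{lem:links}
The set $\cN(\Sigma)$ is a nest, and $\Sigma\subseteq g(\cN(\Sigma))$. Call the vertices of $g(\cN(\Sigma))-\Sigma$ the \emph{free gaps} of $\Sigma$. Then $\Lk(\Sigma)$ is the join of the cells of the free gaps.
\end{lemma}

\begin{proof}
Let $a=(B,A)$ and $a'=(B',A')$ be adjacent. If $B\perp B'$, the pieces contributed by $a$ are orthogonal to those contributed by $a'$. If $B\subseteq A'$, the pieces contributed by $a$ lie in one component of $A'$, and are orthogonal to the others. So $\cN(\Sigma)$ is a nest. In both cases, each piece contributed by $a'$ contains $B$ or is orthogonal to $B$. Therefore, if $a\in\Sigma$, a member of $\cN(\Sigma)$ properly contained in $B$ comes either from $a$ or from some $a'$ with $B'\subseteq A$. Hence $B^-=A$, which shows that $\Sigma\subseteq g(\cN(\Sigma))$.

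By \eqref{eq:cell}, the cells of the free gaps lie in $\Lk(\Sigma)$. Applying \eqref{eq:cell} twice shows that they are pairwise joined.

Conversely, let $a=(B,A)\in\Lk(\Sigma)$. Let $C$ be the smallest member of $\cN(\Sigma)$ containing $B$, and let $c=(C,D)$ be the corresponding vertex of $g(\cN(\Sigma))$. A component of $D$ does not contain $B$, and it belongs to the nest $\cN(\Sigma\star a)$. So it is orthogonal to $B$ or properly contained in $B$. In the latter case it lies in $A$, by the first paragraph applied to $\Sigma\star a$. Thus $a\in[c]$. If $c$ belonged to $\Sigma$ then $a$ would be adjacent to $c$, and hence to itself by \eqref{eq:cell}. So $c$ is free.
\end{proof}

Since $\cN(g(\cN))=\cN$, the maximal simplices of $\bar X$ are exactly the simplices $g(\cN)$. They have at most $N^2$ vertices.

For a piece $A$, let $\bar X_A$ be the cell of $(A,\emptyset)$, which consists of all gaps with top contained in $A$. It is a link: take the nest consisting of $A$ and the roots, and delete $(A,\emptyset)$ from its simplex. By considering the gaps $(A,\emptyset)$ and $(A',\emptyset)$, we see that
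\begin{equation}\label{eq:relations}
\bar X_A\subseteq\bar X_{A'}\iff A\subseteq A',\qquad\qquad \bar X_A\subseteq\Lk(\bar X_{A'})\iff A\perp A'.
\end{equation}

\subsection{Labels and coordinates}
From now on $\cF=\cF(\fR)$. Basic sets, and therefore multipieces, are closed under passing to nested big domains. So, for a multipiece $A$ and $U\in\fB-(A\cup A^\perp)$, we can set
\[
\rho^A_U=\bigcup\{\rho^V_U: V\in A,\ V\not\perp U\}.
\]

\begin{lemma}\label{lem:rho}
The set $\rho^A_U$ has diameter at most $2E$.
\end{lemma}

\begin{proof}
Let $V,V'\in A$ be non-orthogonal to $U$. If $V\perp V'$, use \ref{H:rho}. Otherwise they lie in one component of $A$. Some basic set $T^\perp$ or $\fB_T$ contains this component but not $U$. In the first case $U\not\perp T$, and $U\not\nest T$ because $V\perp T$. In the second case $U\not\nest T$, and $U\not\perp T$ because $V\nest T$. So $\rho^T_U$ is defined, and by \ref{H:rho} it is $E$--close to both $\rho^V_U$ and $\rho^{V'}_U$.
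\end{proof}

\begin{defn}[The complex $X$]\label{defn:X}
A vertex of $X$ is a pair $v=(a,z)$, where $a$ is a gap and $z\in\cZ$ is a \emph{label}. We identify labels that have the same projections to all coordinate spaces. Two vertices are adjacent when their gaps are, and $X$ is the resulting flag complex.

If $a=(B,A)$, we set $v^\perp=a^\perp$, and for $U\in\fB-v^\perp$ we define
\[
v_U=\begin{cases}
\pi_U(z)&\text{if }U\in B\cap A^\perp,\\
\rho^A_U&\text{if }U\in B-A^\perp,\\
\rho^B_U&\text{if }U\notin B.
\end{cases}
\]
For a simplex $\Sigma$ of $X$ we set $\Sigma^\perp=\bigcap_{v\in\Sigma}v^\perp$. For $U\in\fB-\Sigma^\perp$, we let $\Sigma_U$ be the union of the sets $v_U$ with $v\in\Sigma$ and $U\notin v^\perp$.
\end{defn}

Forgetting labels maps each simplex $\Sigma$ bijectively to a simplex $\bar\Sigma$ of $\bar X$, and $\Lk(\Sigma)$ is the full preimage of $\Lk(\bar\Sigma)$. The free gaps of $\Sigma$ are by definition those of $\bar\Sigma$. For $z\in\cZ$, let $\Sigma[z]$ be the maximal simplex obtained by adding to $\Sigma$ all its free gaps, labelled by $z$.

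\begin{lemma}\label{lem:coordinates}
Let $\Sigma$ be a simplex of $X$.
\begin{enumerate}
\item\label{co:diam} Each $\Sigma_U$ has diameter at most $2E$.
\item\label{co:perp} The set $\Sigma^\perp$ is the union of the sets $C\cap D^\perp$ over the free gaps $(C,D)$ of $\Sigma$. If $\Lk(\Pi)\subseteq\Lk(\Sigma)$ then $\Pi^\perp\subseteq\Sigma^\perp$.
\item\label{co:complete} If $U\in\Sigma^\perp$ then $\pi_U(z)\subseteq\Sigma[z]_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v,w\in\Sigma$ have distinct gaps $(B,A)$ and $(B',A')$, and let $U\notin v^\perp\cup w^\perp$. If $B\perp B'$ then $U\notin B\cup B'$, so $v_U\cup w_U=\rho^{B\cup B'}_U$. If $B'\subseteq A$ then $U\notin B'$ and $U\notin A^\perp$, so $w_U=\rho^{B'}_U$ is contained in $v_U$, which is $\rho^A_U$ or $\rho^B_U$. Now apply Lemma~\ref{lem:rho}.

(2) The gap $(\overline U,\emptyset)$ is adjacent to a gap $a$ exactly when $\overline U\subseteq a^\perp$, that is, when $U\in a^\perp$. So $U\in\Sigma^\perp$ if and only if $(\overline U,\emptyset)\in\Lk(\bar\Sigma)$. Moreover, $(\overline U,\emptyset)$ lies in the cell of $(C,D)$ exactly when $U\in C\cap D^\perp$. Both statements now follow from Lemma~\ref{lem:links}.

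(3) This follows from (2) and the definition of $v_U$.
\end{proof}

In particular a maximal simplex $\sigma$ has $\sigma^\perp=\emptyset$, so $\sigma_U$ is defined for every $U\in\fB$.

\subsection{The realisation map}

\begin{lemma}\label{lem:f}
There is $\theta\geq2E$ such that, for each maximal simplex $\sigma$, some point $f(\sigma)\in\cZ$ satisfies $d_U(f(\sigma),\sigma_U)\le\theta$ for all $U\in\fB$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:realisation} with $\kappa=3E$. Let $U,V\in\fB$ be distinct and non-orthogonal. The smallest members of $\cN(\bar\sigma)$ containing $U$ and $V$ are comparable, and we may assume that the one containing $U$ is the larger. Call it $B$, and let $((B,A),z)$ be the corresponding vertex of $\sigma$. Then $U\in B-A$ and $V\in B$.

If $V\in A$ then $\rho^V_U\subseteq\rho^A_U\subseteq\sigma_U$, so (a) holds. Otherwise both $U$ and $V$ lie in $B-A$. If both lie in $A^\perp$, then (b) holds with $x=z$. If not then, after possibly swapping $U$ and $V$, some $T\in A$ is not orthogonal to $U$, and $\rho^T_U\subseteq\sigma_U$. If $T\not\perp V$ then also $\rho^T_V\subseteq\sigma_V$, and (b) holds with $x=\gate_T(z,z)$. If $T\perp V$ then $U\not\nest V$, so $\rho^V_U$ is defined, and (a) holds by \ref{H:rho}.
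\end{proof}

As a special case, let $B$ be a piece and let $x,y\in\cZ$. Take the nest consisting of $B$ and the roots, label $(B,\emptyset)$ by $x$, and label the other gaps by $y$. Applying $f$ gives a point $z=\gate_B(x,y)$ such that, for $U\in\fB$,
\begin{equation}\label{eq:gate}
d_U(z,x)\le\theta\ \text{ if }U\in B,\qquad d_U(z,y)\le\theta\ \text{ if }U\in B^\perp,\qquad d_U(z,\rho^B_U)\le\theta\ \text{ otherwise}.
\end{equation}
We write $\gate_B(x)=\gate_B(x,x)$.

\subsection{Edges between maximal simplices}
Since $\cZ$ is quasigeodesic, there is $q$ such that any $x,y\in\cZ$ are joined by a sequence of at most $q\,d(x,y)+q$ steps of length at most $q$. Fix $\lambda\geq10\theta$ so large that $d(p,p')\le q$ implies
\begin{equation}\label{eq:lambda}
d_U(p,p')\le\lambda\quad\text{and}\quad d_U(\mu(x,y,p),\mu(x,y,p'))\le\lambda\qquad\text{for all }U,x,y.
\end{equation}
The \emph{co-level} $\colv(\Sigma)$ of a simplex is the largest number of members in a chain of links whose smallest member is $\Lk(\Sigma)$. By Proposition~\ref{prop:wedges} below and Lemma~\ref{lem:wedges-imply}, we have $1\le\colv(\Sigma)\le n$, where $n=N^2+1$.

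\begin{defn}[$\cW$--edges]\label{defn:edges}
Distinct maximal simplices $\sigma,\tau$ of $X$ are $\cW$--adjacent if they have a common, possibly empty, face $\Sigma$ such that
\[
d_U(\sigma_U,\tau_U)\le\colv(\Sigma)\,\lambda\qquad\text{for all }U\in\Sigma^\perp.
\]
\end{defn}

For $U\notin\Sigma^\perp$, both $\sigma_U$ and $\tau_U$ contain $\Sigma_U$, so $d_U(\sigma_U,\tau_U)\le4E$. Hence
\begin{equation}\label{eq:adjacent}
d_U(\sigma_U,\tau_U)\le n\lambda\qquad\text{for all }U\in\fB,\text{ whenever $\sigma$ and $\tau$ are $\cW$--adjacent.}
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Intersection of links and finite complexity}\label{subsec:wedges}

\begin{lemma}\label{lem:orthomodular}
Let $c$ and $v$ be non-adjacent, possibly equal, gaps. Then some $w\in[c]$ is adjacent to every vertex of $[c]\cap\Lk(v)$.
\end{lemma}

\begin{proof}
We first prove the following statement.
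\begin{itemize}
\item[$(*)$] Let $(C,D)$ be a gap and let $M\subsetneq C$ be a multipiece. There is a gap $(C,M')$ such that $D\subseteq M'$, and such that $M'$ contains the top of every gap $a$ which has top inside $M$ and satisfies $D\subseteq a^\perp$.
\end{itemize}
Let $D'$ be the union of the components of $D$ that are not contained in $M$, and set $M'=D'\cup(M\cap D'^\perp)$. This is a multipiece containing $D$. It equals $M$, or equals $D'$, or is disconnected, so $M'\neq C$. If $a$ is as in $(*)$, then no component of $D'$ lies in the bottom of $a$. So $D'$ is orthogonal to the top of $a$, which therefore lies in $M'$. This proves $(*)$.

Now write $c=(C,D)$ and $v=(B,A)$. Non-adjacency gives $C\not\subseteq v^\perp$ and $B\not\subseteq D$. Let $a=(B_a,A_a)$ denote an arbitrary vertex of $[c]\cap\Lk(v)$.

\smallskip
\textbf{Case 1: $B\not\subseteq C$.} Then $B\not\subseteq A_a$, so $B_a$ lies in $M=C\cap v^\perp\subsetneq C$. The gap $w=(C,M')$ given by $(*)$ lies in $[c]$, and is adjacent to $a$ because $B_a\subseteq M'$.

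\smallskip
\textbf{Case 2: $B\subseteq C$.} Let $D_1$ be the union of the components of $D$ that are not orthogonal to $B$. The set $B\cup D_1$ is connected, and we let $B'=\overline{B\cup D_1}$. By Lemma~\ref{lem:pieces}, $B'\subseteq C\cap(D-D_1)^\perp$. Since $B\not\subseteq D$, the pair $(B',D_1)$ is a gap. Apply $(*)$ to this gap and to $M=A$, obtaining $w=(B',M')$. Then $D\subseteq M'\cup B'^\perp$, so $w\in[c]$.

As $a$ is adjacent to $v$, either $B_a\subseteq A$ or $B\subseteq a^\perp$. In the first case $B_a\subseteq M'$. In the second case $B\cup D_1\subseteq a^\perp$, and so $B'\subseteq a^\perp$. Either way $a$ is adjacent to $w$.
\end{proof}

\begin{prop}\label{prop:wedges}
The complexes $\bar X$ and $X$ have simplicial wedges.
\end{prop}

\begin{proof}
It suffices to treat $\bar X$, since new vertices can be labelled arbitrarily. Let $\Lambda=\Lk(\Sigma)\cap\Lk(\Delta)$, and choose $\Pi\supseteq\Sigma$ maximal subject to $\Lambda\subseteq\Lk(\Pi)$. Suppose that a free gap $c$ of $\Pi$ is not adjacent to some $v\in\Delta$. Lemma~\ref{lem:orthomodular} gives $w\in[c]$ adjacent to all of $[c]\cap\Lambda$. By Lemma~\ref{lem:links}, $w$ is also adjacent to all of the other cells of $\Lk(\Pi)$. So $\Lambda\subseteq\Lk(\Pi\star w)$, contradicting maximality. Thus every free gap of $\Pi$ lies in $\Lk(\Delta)$. By \eqref{eq:cell} so does its cell, and hence $\Lk(\Pi)=\Lambda$.
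\end{proof}

\subsection{Fullness of links}
The division into two cases below is taken from \cite[Section 5]{HMS}.

\begin{lemma}\label{lem:full}
The pair $(X,\cW)$ satisfies Definition~\ref{defn:chhs}.\eqref{c:full}.
\end{lemma}

\begin{proof}
Let $v,w\in\Lk(\Delta)$ be distinct and non-adjacent. Suppose that $v\in\sigma$ and $w\in\tau$, where $\sigma$ and $\tau$ are $\cW$--adjacent by virtue of a common face $\Sigma$. Neither $v$ nor $w$ lies in $\Sigma$, so both lie in $\Lk(\Sigma)$. Take $\Pi\supseteq\Delta$ with $\Lk(\Pi)=\Lk(\Delta)\cap\Lk(\Sigma)$. Then $v,w\in\Lk(\Pi)$ and $\Pi^\perp\subseteq\Sigma^\perp$.

Suppose first that $\Lk(\Pi)=\Lk(\Sigma)$. Then $\sigma'=\Pi\star(\sigma-\Sigma)$ and $\tau'=\Pi\star(\tau-\Sigma)$ are maximal simplices, containing $v$ and $w$ respectively. For $U\in\Pi^\perp=\Sigma^\perp$ we have $\sigma'_U=\sigma_U$ and $\tau'_U=\tau_U$. As $\colv(\Pi)=\colv(\Sigma)$, the simplices $\sigma'$ and $\tau'$ are adjacent.

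Otherwise $\colv(\Pi)\geq\colv(\Sigma)+1$. Let $\sigma'=(\Pi\star v)[f(\sigma)]$ and $\tau'=(\Pi\star w)[f(\tau)]$, and let $U\in\Pi^\perp$. If $U\in v^\perp$ then $\sigma'_U$ contains $\pi_U(f(\sigma))$. If not, $\sigma'_U$ and $\sigma_U$ both contain $v_U$. In both cases $d_U(\sigma'_U,\sigma_U)\le2\theta$, and likewise $d_U(\tau'_U,\tau_U)\le2\theta$. Therefore
\[
d_U(\sigma'_U,\tau'_U)\le\colv(\Sigma)\lambda+4\theta\le\colv(\Pi)\lambda,
\]
so $\sigma'$ and $\tau'$ are adjacent.
\end{proof}

\subsection{The realisation map is a quasi-isometry}

\begin{lemma}\label{lem:qi}
The map $f\colon\cW\to\cZ$ is a quasi-isometry, with coarse inverse $\iota(z)=\emptyset[z]$.
\end{lemma}

\begin{proof}
By \eqref{eq:adjacent} and uniqueness, $f$ is coarsely Lipschitz. The simplex $\iota(z)$ consists of the gaps $(C,\emptyset)$, for $C$ a root, labelled by $z$. So $\iota(z)_U=\pi_U(z)$ for all $U\in\fB$. By \eqref{eq:lambda}, points at distance at most $q$ have equal or adjacent images, so $\iota$ is coarsely Lipschitz. Finally, $\iota(f(\sigma))$ is equal or adjacent to $\sigma$ because $\theta\le\lambda$, and $f(\iota(z))$ is uniformly close to $z$ by uniqueness.
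\end{proof}

\subsection{Bounded links}
For a piece $A$, let $X_A$ be the preimage of $\bar X_A$ in $X$.

\begin{lemma}\label{lem:bounded-links}
Let $\Delta$ be a non-maximal simplex. Either $\diam\,\cC(\Delta)\le2$, or the only free gap of $\Delta$ has the form $(A,\emptyset)$. In the latter case $\Lk(\Delta)=X_A$ and $\Delta^\perp=A$.
\end{lemma}

\begin{proof}
If $\Delta$ has at least two free gaps then its link is a non-trivial join. Suppose that it has a single free gap $(C,D)$, with $D\neq\emptyset$. Then $\Delta^\perp=C\cap D^\perp$. The multipiece $D\cup\Delta^\perp$ is equal to $D$ or is disconnected, so $(C,D\cup\Delta^\perp)$ is a gap, and it lies in the cell of $(C,D)$. Label it to get $w\in\Lk(\Delta)$, and note that $(\Delta\star w)^\perp=\Delta^\perp$.

Given $v\in\Lk(\Delta)$, choose a maximal simplex $\sigma\supseteq\Delta\star v$ and let $\tau=(\Delta\star w)[f(\sigma)]$. Then $d_U(\sigma_U,\tau_U)\le2\theta$ for all $U\in\Delta^\perp$, so $\sigma$ and $\tau$ are equal or adjacent. Hence $v$ is within distance $1$ of $w$ in $\cC(\Delta)$. The last sentence of the statement follows from Lemmas~\ref{lem:links} and~\ref{lem:coordinates}.
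\end{proof}

Links of diameter at most $2$ satisfy Definition~\ref{defn:chhs}.\eqref{c:hyp} trivially. For the rest of the section we therefore fix a simplex $\Delta$ whose only free gap is $(A,\emptyset)$. We write $\cC=\cC(\Delta)$, with path metric $d_\cC$. All constants will be independent of $\Delta$.

\subsection{A uniqueness property}
We say that $A$ \emph{owns} $U\in\fB$ if $\overline U=A$. Owned domains are pairwise non-orthogonal: if $U\perp V$ and $\overline U=A$, then $A\subseteq V^\perp$, so $V\notin A$. For $x\in\cZ$, let $\hat x\in\cC$ be the gap $(A,\emptyset)$ labelled by $x$. Then $\Delta\star\hat x$ is maximal, and its $U$--coordinate is $\pi_U(x)$ for $U\in A$.

\begin{lemma}\label{lem:moves}\leavevmode
\begin{enumerate}
\item\label{m:edge} If $\sigma\supseteq\Delta$ is maximal and $d_U(\sigma_U,x)\le\lambda$ for all $U\in A$, then $d_\cC(v,\hat x)\le1$ for all $v\in\sigma-\Delta$. In particular, if $d_U(x,y)\le\lambda$ for all $U\in A$ then $d_\cC(\hat x,\hat y)\le1$.
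\item\label{m:lip} The map $x\mapsto\hat x$ is coarsely Lipschitz, and $\cC$ is connected.
\item\label{m:cone} If $B\subsetneq A$ is a piece, $x'=\gate_B(x)$ and $y'=\gate_B(y)$, then $d_\cC(\hat x',\hat y')\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the simplices $\sigma$ and $\Delta\star\hat x$ are equal or adjacent. Item (2) follows from (1) and \eqref{eq:lambda}, since every vertex of $\cC$ lies in some maximal $\sigma\supseteq\Delta$ and (1) applies with $x=f(\sigma)$.

For (3), let $\sigma$ be a maximal simplex containing $\Delta$ and the vertices $v=((A,B),x)$ and $((B,\emptyset),x)$. For $U\in A$, the set $\sigma_U$ contains $\pi_U(x)$ if $U\in B\cup B^\perp$, and contains $\rho^B_U$ otherwise. By \eqref{eq:gate} and (1), $d_\cC(v,\hat x')\le1$. Likewise $w=((A,B),y)$ has $d_\cC(w,\hat y')\le1$. Both $v$ and $w$ are adjacent to $((B,\emptyset),x)$.
\end{proof}

\begin{prop}\label{prop:uniqueness}
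For each $K$ there is $M$ with the following property. If $d_U(x,y)\le K$ for every domain $U$ owned by $A$, then $d_\cC(\hat x,\hat y)\le M$.
\end{prop}

\begin{proof}
The \emph{height} $\hgt(B)\in\{1,\dots,N\}$ of a piece is the largest number of members in a chain of pieces contained in $B$. Set $\hgt(U)=\hgt(\overline U)$. Say that a pair $(x,y)$ has \emph{type} $(h,k,K)$ if:
\begin{itemize}
\item every $U\in A$ with $d_U(x,y)>K$ has height at most $h$; and
\item those $U$ among them which have height exactly $h$ give at most $k$ distinct pieces $\overline U$.
\end{itemize}
The pair in the statement has type $(\hgt(A),0,K)$. We show that, for all $(h,k)\le(\hgt(A),0)$ in the lexicographic order and all $K$, there is a bound on $d_\cC(\hat x,\hat y)$ for pairs of type $(h,k,K)$, depending only on $h$, $k$ and $K$. We use induction on $(h,k)$, for all $K$ simultaneously. We may assume that $K\geq\beta$, so that $K\geq E$.

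\smallskip
\textbf{If $h=0$ or $k=0$.} Let $x'=\gate_A(x,x)$ and $y'=\gate_A(y,x)$. By Lemma~\ref{lem:moves}.\eqref{m:edge}, it suffices to bound $d_\cC(\hat x',\hat y')$. Put $K'=K+2\theta$ and $\mathcal R=\{U\in\fS:d_U(x',y')>K'\}$. By \eqref{eq:gate}, every $U\in\mathcal R$ lies in $A$ and satisfies $d_U(x,y)>K$.

If $h=0$ then $\mathcal R$ is empty. So $d(x',y')$ is bounded by uniqueness, and Lemma~\ref{lem:moves}.\eqref{m:lip} applies.

If $h\geq1$ and $k=0$, then all elements of $\mathcal R$ have height at most $h-1$. By \ref{H:passing}, $\mathcal R$ has at most $k'=k'(K')$ maximal elements. Any $U\in\mathcal R$ is nested in one of them, say $U'$, and then $\overline U\subseteq\overline{U'}$. If $U$ has height $h-1$, this forces $\overline U=\overline{U'}$. So $(x',y')$ has type $(h-1,k',K')$, and induction applies.

\smallskip
\textbf{If $h\geq1$ and $k\geq1$.} Here $h<\hgt(A)$. We may assume that some $V\in A$ of height $h$ has $d_V(x,y)>K$, as otherwise the pair has type $(h,0,K)$. Let $B=\overline V\subsetneq A$, and let $x'=\gate_B(x)$ and $y'=\gate_B(y)$. By Lemma~\ref{lem:moves}.\eqref{m:cone}, $d_\cC(\hat x',\hat y')\le4$.

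If $U\in B\cup B^\perp$ then $d_U(x,x')\le\theta$. Let $U$ be any other big domain. Then $U\not\nest V$. Also $U\not\perp V$, because otherwise $B\subseteq U^\perp$. So $\rho^V_U$ is defined and is contained in $\rho^B_U$. By \ref{H:bgi} it is $E$--close to $[x,y]_U$, and therefore $d_U(x,x')\le d_U(x,y)+2\theta$.

Thus any $U\in A$ with $d_U(x,x')>K+2\theta$ satisfies $d_U(x,y)>K$ and $\overline U\neq B$. This means that $(x,x')$ has type $(h,k-1,K+2\theta)$. So does $(y,y')$, and induction applies to both pairs.
\end{proof}

\subsection{QI-embedding of coordinate spaces}
For each vertex $v$ of $Y_\Delta$, choose a maximal simplex $\sigma$ containing $v$, and containing $\Delta$ if $v\in\cC$. Set $z_v=f(\sigma)$. By Lemma~\ref{lem:moves}.\eqref{m:edge}, we have $d_\cC(v,\hat z_v)\le1$ for $v\in\cC$.

\begin{lemma}\label{lem:qi-embedded}
Let $U$ be owned by $A$. Then $v_U$ is defined for every vertex $v$ of $Y_\Delta$, and $d_U(z_v,z_w)\le n\lambda+2\theta$ whenever $v$ and $w$ are adjacent in $Y_\Delta$. Moreover, $\cC$ is uniformly quasi-isometrically embedded in $Y_\Delta$.
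\end{lemma}

\begin{proof}
If $U\in v^\perp$ then $A=\overline U\subseteq v^\perp$, so $\Lk(\Delta)\subseteq\Lk(v)$. By simplicial wedges, some simplex containing $v$ has the same link as $\Delta$, so $v\in\Sat(\Delta)$. Hence $v_U$ is defined for $v\in Y_\Delta$, and $d_U(z_v,v_U)\le\theta$.

If $v$ and $w$ are adjacent in $Y_\Delta$, then $d_U(v_U,w_U)\le n\lambda$ by Lemma~\ref{lem:coordinates}.\eqref{co:diam} or by \eqref{eq:adjacent}. This gives the stated bound. By Proposition~\ref{prop:uniqueness}, the map $v\mapsto\hat z_v$ from $Y_\Delta$ to $\cC$ sends adjacent vertices to uniformly close ones. It moves each vertex of $\cC$ by at most $1$, so $\cC$ is quasi-isometrically embedded.
\end{proof}

\subsection{Hyperbolic links}
We use the criterion of \cite[Proposition 3.1]{Bow14}. Suppose that to each pair of vertices $v,w$ of a connected graph we associate a connected subgraph $\mathcal L(v,w)$ containing them. Suppose that, for some $h$, the subgraph $\mathcal L(v,w)$ has diameter at most $h$ when $d(v,w)\le1$, and always lies in the $h$--neighbourhood of $\mathcal L(v,u)\cup\mathcal L(u,w)$. Then the graph is hyperbolic, with constant depending only on $h$.

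\begin{lemma}\label{lem:hyperbolic}
The graph $\cC$ is uniformly hyperbolic.
\end{lemma}

\begin{proof}
Let $\mathcal L(v,w)$ be spanned by $v$, $w$ and the vertices $\hat p$, where $p$ ranges over the points $\mu(z_v,z_w,p_0)$ with $p_0\in\cZ$. These points include $z_v$ and $z_w$, and the subgraph is connected by \eqref{eq:lambda} and Lemma~\ref{lem:moves}.\eqref{m:edge}. Write $x=z_v$ and $y=z_w$, and fix such a point $p$. Its projection to each $\cC U$ is $E$--close to $[x,y]_U$.

If $d_\cC(v,w)\le1$, then Lemma~\ref{lem:qi-embedded} bounds $d_U(x,y)$, and hence $d_U(x,p)$, for all owned $U$. So Proposition~\ref{prop:uniqueness} bounds the diameter of $\mathcal L(v,w)$.

Now let $u$ be a third vertex and write $z=z_u$. Fix $L$ large compared with $E$ and $L_0$. Suppose that there are owned domains $U$ and $V$ such that $\pi_U(p)$ is $L$--far from $[x,z]_U$ and $\pi_V(p)$ is $L$--far from $[y,z]_V$. Approximating four points by a tree, we see that $[x,z]_U$ and $[p,y]_U$ are at distance at least $L_0$, and so are $[x,p]_V$ and $[z,y]_V$. Lemma~\ref{lem:crossing} gives $U\perp V$, which is impossible for owned domains.

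Hence, after possibly swapping $x$ and $y$, the set $\pi_U(p)$ is $L$--close to $[x,z]_U$ for \emph{all} owned $U$. Then $p'=\mu(x,z,p)$ has $d_U(p,p')$ uniformly bounded for all owned $U$. By Proposition~\ref{prop:uniqueness}, $\hat p$ is uniformly close to $\hat p'\in\mathcal L(v,u)$.
\end{proof}

\begin{lemma}\label{lem:recover}
Item (ii) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
If $\fR=\fB$ then $\overline U=\fB_U$ for each $U\in\fB$, so a piece owns at most one domain. We send $U$ to the link $X_{\overline U}$. By \eqref{eq:relations}, this map is injective and preserves the three relations.

If $A$ owns no domain, then $\cC$ is uniformly bounded by Proposition~\ref{prop:uniqueness}. If $A$ owns $U$, then $v\mapsto v_U$ is a coarsely Lipschitz map $\cC\to\cC U$. In the other direction, send $p\in\cC U$ to $\hat x$, where $\pi_U(x)$ is $E$--close to $p$. Since $\cC U$ is geodesic, Proposition~\ref{prop:uniqueness} shows that this map is coarsely Lipschitz and is a coarse inverse of the first. The remaining links are bounded by Lemma~\ref{lem:bounded-links}.
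\end{proof}

\section{Adding a group action}\label{sec:groups}

\begin{lemma}\label{lem:equivariance}
Item (i) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
The group $G$ preserves $\fB$ and $\cF(\fR)$, so it acts on $\bar X$. It acts on labels, since a label is determined by its tuple of projections. Hence it acts on $X$, preserving co-levels, and $(gv)_{gU}=g(v_U)$. It therefore preserves $\cW$--edges. The points $f(g\sigma)$ and $gf(\sigma)$ have $2\theta$--close projections to all big domains, so they are uniformly close by uniqueness.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For the rest of the section, $(G,\fS)$ is an HHG. As there are finitely many orbits of domains, we can choose $\beta$ so that $\fB$ is the set of domains with unbounded coordinate space. We need to find a suitable admissible set.

\subsection{Tame domains}
For $T\in\fB$ and $\kappa\geq0$, consider the product region
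\[
P_\kappa(T)=\{x\in G: d_U(x,\rho^T_U)\le\kappa\text{ for all }U\in\fB\text{ such that }\rho^T_U\text{ is defined}\}.
\]
We have $gP_\kappa(T)=P_\kappa(gT)$. By \ref{H:basic} and \ref{H:product}, any given point lies in $P_\kappa(T)$ once $\kappa$ is large enough.

\begin{defn}[Tame]\label{defn:tame}
A domain $T\in\fB$ is \emph{tame} if $\Stab(T)$ has finitely many orbits on $P_\kappa(T)$ for every $\kappa$. Equivalently, the set $\{x^{-1}T:x\in P_\kappa(T)\}$, which consists of the translates $T'$ of $T$ with $1\in P_\kappa(T')$, is finite for every $\kappa$. Let $\fR$ be the $G$--invariant set of tame domains.
\end{defn}

Tameness is not part of the definition of an HHG (see \cite[Section 6]{HMS}), but we shall see that there are always enough tame domains. Fix a threshold $s$ for the distance formula. Say that $x\in G$ \emph{sees $T$ with constant $K$} if there is $y\in G$ with $d_T(x,y)\geq s+E$ and $d_U(x,y)\le K$ for all $U\in\fB_T$.

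\begin{lemma}\label{lem:sees}
For all $T\in\fB$, $\kappa$ and $K$, the points of $P_\kappa(T)$ that see $T$ with constant $K$ lie in finitely many $\Stab(T)$--orbits. In particular, if all points of $G$ see $T$ with a common constant, then $T$ is tame.
\end{lemma}

\begin{proof}
Let $x$ be such a point, with witness $y$, and let $y'=\gate_T(y,x)$. Then $d_T(x,y')\geq s$, while $d_U(x,y')\le\max\{K+E,\kappa+E,\beta\}$ for all $U\in\fS$. By uniqueness, $g=x^{-1}y'$ lies in a ball whose radius depends only on $K$ and $\kappa$. Moreover $d_{x^{-1}T}(1,g)\geq s$. The ball is finite, and by the distance formula each of its elements $g$ has $d_U(1,g)\geq s$ for only finitely many $U$. So $x^{-1}T$ takes finitely many values.
\end{proof}

\begin{lemma}\label{lem:minimal}
Every $\nest$--minimal element of $\fB$ is tame. For every $T\in\fB$ we have $T^\perp=\bigcap_V V^\perp$, where $V$ ranges over the $\nest$--minimal elements of $\fB_T$.
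\end{lemma}

\begin{proof}
Let $T\in\fB$. Since $\cC T$ is unbounded and geodesic and $\pi_T$ is coarsely surjective, there is $K\geq E$ such that every $x\in G$ has a companion $y$ with $s+E\le d_T(x,y)\le K$. If $T$ is minimal in $\fB$, it follows that every point sees $T$ with constant $K$. So $T$ is tame, and the second statement is trivial.

Suppose that $T$ is not minimal, and let $\Omega$ be the union of the sets $\rho^V_T$ with $V\in\fB_T-\{T\}$. We claim that $\Omega$ is unbounded. If $\pi_T(x)$ is far enough from $\Omega$, then \ref{H:bgi} gives $d_V(x,y)\le E$ for all these $V$, where $y$ is the companion of $x$. So $x$ sees $T$ with constant $K$. If $\Omega$ were bounded then, by \ref{H:product}, there would be such points $x\in P_E(T)$ with $\pi_T(x)$ arbitrarily far from $\Omega$. By Lemma~\ref{lem:sees} they lie in finitely many $\Stab(T)$--orbits. But $\Stab(T)$ preserves the non-empty set $\Omega$, so the distance to $\Omega$ is constant on each orbit. This contradiction proves the claim.

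By \ref{H:rho}, the union of the sets $\rho^V_T$ over the minimal $V\in\fB_T$ is also unbounded. Suppose that $U\in\fB$ is orthogonal to all such $V$ but not to $T$. Then $T\not\nest U$, so $\rho^U_T$ is defined. By \ref{H:rho} it is $E$--close to every such $\rho^V_T$, which is impossible. Thus $\bigcap_VV^\perp\subseteq T^\perp$, and the reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:intersections}
Let $T_1,\dots,T_k$ be tame, where $k\geq0$, and let $F=H_1\cap\dots\cap H_k$, where each $H_j$ is $T_j^\perp$ or $\fB_{T_j}$. Then $F=\fB_{U_1}\sqcup\dots\sqcup\fB_{U_m}$ for some pairwise orthogonal tame domains $U_1,\dots,U_m$, where $m\geq0$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $1\in P_\kappa(T_j)$ for all $j$. Let
\[
H=\bigcap_j\Stab(T_j),\qquad Q=\bigcap_jP_{\kappa+2E}(T_j).
\]
By tameness, the map $x\mapsto(x^{-1}T_j)_j$ takes finitely many values on $Q$. Its fibres are $H$--orbits. So $Q$ is a finite union of cosets $Hg$, and lies in a bounded neighbourhood of $H$.

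We claim that
\begin{equation}\label{eq:inQ}
\gate_V(x,1)\in Q\qquad\text{for all }V\in F\text{ and }x\in G.
\end{equation}
Indeed, suppose that $U\in\fB$ and that $\rho^{T_j}_U$ is defined. As $V$ is nested in or orthogonal to $T_j$, we have $U\not\nest V$. If $U\perp V$, then the $U$--coordinate of $\gate_V(x,1)$ is $E$--close to that of $1$. Otherwise it is $E$--close to $\rho^V_U$, which is $E$--close to $\rho^{T_j}_U$. This proves \eqref{eq:inQ}.

Let $V\in F$. By \eqref{eq:inQ}, $\pi_V(Q)$ is unbounded, and hence so is $\pi_V(H)$. By Theorem~\ref{thm:eyries}, $V$ is nested in an eyrie $U$ of $H$. Since $H\subseteq P_\kappa(T_j)$ and $\pi_U(H)$ is unbounded, $\rho^{T_j}_U$ is not defined. So $U$ is nested in or orthogonal to $T_j$, and $V$ has the same relation to $T_j$ as $U$ does. Therefore $U\in F$. This shows that $F$ is the union of the sets $\fB_U$ over the eyries $U$ that lie in $F$.

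It remains to show that such an eyrie $U$ is tame. The subgroup $H'=H\cap\Stab(U)$ has finite index in $H$, so $Q=H'g_1\cup\dots\cup H'g_r$ for some $g_1,\dots,g_r$. Choose $y_i$ with $d_U(g_i,y_i)\geq s+2E$. Given $x\in G$, use \eqref{eq:inQ} to write $\gate_U(x,1)=hg_i$ with $h\in H'$, and set $y=hy_i$. Then $d_U(x,y)\geq s+E$. For $V\in\fB_U$, the quantity $d_V(x,y)\le E+d_V(hg_i,hy_i)$ is bounded in terms of $\max_i d(g_i,y_i)$. So all points see $U$ with a common constant, and Lemma~\ref{lem:sees} applies.
\end{proof}

\begin{prop}\label{prop:tame-admissible}
The set $\fR$ of tame domains is admissible, and every piece of $\cF(\fR)$ has the form $\fB_U$ with $U$ tame.
\end{prop}

\begin{proof}
Let $\ell(U)\le N_0$ be the largest number of elements in a nesting chain with greatest element $U$. For $F$ as in Lemma~\ref{lem:intersections}, the $U_i$ are the maximal elements of $F$, and we set
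\[
\phi(F)=\sum_{i=1}^m(N_0+1)^{\ell(U_i)}\le N_0(N_0+1)^{N_0}.
\]
Let $F'\subsetneq F$ be another such set. Each maximal element of $F'$ is nested in exactly one $U_i$. Those nested in a given $U_i$ are either $U_i$ alone, or at most $N_0$ domains with smaller $\ell$, and the second alternative occurs for some $i$. Hence $\phi(F')<\phi(F)$, and chains of such sets have bounded length.

By Lemma~\ref{lem:minimal}, every member of $\cF(\fR)$ is an intersection of sets $T^\perp$ and $\fB_T$ with $T$ tame. By Remark~\ref{rem:finite-intersections}, $\fR$ is admissible and each of these intersections is a finite one. Lemma~\ref{lem:intersections} then describes the pieces.
\end{proof}

\subsection{Cofiniteness}

\begin{thm}\label{thm:hhg}
Let $(G,\fS)$ be an HHG, and let $(X,\cW)$ be the combinatorial HHS given by Theorem~\ref{thm:main} for the set $\fR$ of tame domains. Then $G$ acts on $X$ with finitely many orbits of links, and acts on $\cW$ metrically properly and coboundedly.
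\end{thm}

\begin{proof}
If $\fB=\emptyset$ then $G$ is finite and there is nothing to prove. Otherwise, the quasi-isometry $\iota\colon G\to\cW$ of Lemma~\ref{lem:qi} is an orbit map, so the action on $\cW$ is metrically proper and cobounded.

A link in $X$ is determined by a simplex of $\bar X$, and each such simplex is a face of some $g(\cN)$. So it suffices to show that there are finitely many orbits of nests. Given a nest $\cN$, label $g(\cN)$ to obtain a maximal simplex $\sigma$, and let $x=f(\sigma)$. Each member of $\cN$ has the form $B=\fB_T$ with $T$ tame. If $U\in\fB$ and $\rho^T_U$ is defined, then $U\notin B\cup B^\perp$, so $\rho^T_U\subseteq\rho^B_U\subseteq\sigma_U$. Thus $x\in P_\theta(T)$.

It follows that each member of $x^{-1}\cN$ has the form $\fB_{T'}$, where $T'$ is tame and $1\in P_\theta(T')$. There are finitely many such $T'$ in each orbit of domains, and there are finitely many orbits. So there are finitely many possibilities for $x^{-1}\cN$.
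\end{proof}

Together with Theorem~\ref{thm:BHMS} and Lemma~\ref{lem:wedges-imply}, this proves Theorem~\ref{intro:groups}.

\begin{rem}
If the stabiliser of every unbounded domain acts coboundedly on its product region, then $\fR=\fB$. By Theorem~\ref{thm:main}.(ii), the new structure then has the same unbounded coordinate spaces as the old one, up to quasi-isometry. In general, a domain $U$ that is not tame is absorbed into the coordinate space of the piece $\overline U$.
\end{rem}

\section{Equivalence of HHS and combinatorial HHS}\label{sec:equivalence}

\begin{lemma}\label{lem:necessary}
Let $(X,\cW)$ be a combinatorial HHS with constants $n$ and $\delta$. In the HHS structure on $\cW$, any ladder whose coordinate spaces have diameter at least $\delta$ has length at most $n$.
\end{lemma}

\begin{proof}
Let $\Lk(\Gamma_1),\dots,\Lk(\Gamma_k)$ and $\Lk(\Theta_1),\dots,\Lk(\Theta_k)$ form such a ladder. For each $j$ there is a vertex $v_j\in\Lk(\Theta_j)$ with $\Lk(\Gamma_j)\not\subseteq\Lk(v_j)$. On the other hand, $\Lk(\Gamma_i)\subseteq\Lk(v_j)$ for $i<j$.

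We construct simplices $\Pi_{k+1},\dots,\Pi_2$ such that $\Lk(\Gamma_i)\subseteq\Lk(\Pi_j)$ for all $i<j$. Start with $\Pi_{k+1}=\emptyset$. Given $\Pi_{j+1}$ with $j\geq2$, apply Definition~\ref{defn:chhs}.\eqref{c:wedge} to $\Sigma=\Pi_{j+1}$ and $\Delta=\{v_j\}$, with $\Gamma_1$ as a witness. This gives $\Pi_j\supseteq\Pi_{j+1}$ as required, with $\Lk(\Pi_j)\subseteq\Lk(v_j)$. Now $\Lk(\Gamma_j)$ is contained in $\Lk(\Pi_{j+1})$ but not in $\Lk(\Pi_j)$. So we have a chain of $k$ distinct links, and $k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:equivalence}]
An HHS structure can be pulled back along a quasi-isometry of quasigeodesic spaces, keeping its domains, relations and coordinate spaces \cite[Proposition 1.10]{BHS}. So Lemma~\ref{lem:necessary} gives $(1)\Rightarrow(2)$, Theorem~\ref{intro:spaces} gives $(2)\Rightarrow(3)$, and Lemma~\ref{lem:wedges-imply} gives $(3)\Rightarrow(4)$. The implication $(4)\Rightarrow(5)$ is trivial, and $(5)\Rightarrow(1)$ follows from Lemma~\ref{lem:admissible} and Theorem~\ref{thm:main}.
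\end{proof}

\section{Why bounded ladders?}\label{sec:why}

\subsection{The counterexample}
Let $\Gamma$ be the graph with vertices $a_i,b_i,c_i$ for $i\geq1$, with edges $a_ib_j$ for $i<j$, and with edges $a_ic_i$ and $b_ic_i$ for all $i$. It has no triangles, and adjacent vertices carry different letters. For each vertex $u$ of $\Gamma$, let $\cT_u$ be a $3$--regular tree with a base vertex $o_u$.

Let $\cZ$ be the graph whose vertices are the tuples of vertices $(x_u)\in\prod_u\cT_u$ for which the \emph{support} $\{u:x_u\neq o_u\}$ is empty, a vertex of $\Gamma$, or an edge of $\Gamma$. Two tuples are adjacent if they differ in one coordinate, by one edge. Thus $\cZ$ is the union of the products $\cT_u\times\cT_v$ over the edges $uv$ of $\Gamma$. Write $o=(o_u)$. The path metric is the $\ell^1$--metric: to go from $x$ to $y$, first move the coordinates outside the support of $y$ to their base vertices, and then move the others.

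\begin{lemma}\label{lem:example-hhs}
The space $\cZ$ has an HHS structure with wedges, and one with clean containers.
\end{lemma}

\begin{proof}
In both structures each vertex $u$ of $\Gamma$ is a $\nest$--minimal domain, with $\cC u=\cT_u$ and $\pi_u(x)=x_u$. Adjacent vertices are orthogonal, and other pairs of distinct vertices are transverse. All further domains have one-point coordinate spaces, and all relative projections take base points as values.

For the first structure, add a domain for each non-empty subset $I\subseteq\{a,b,c\}$. These are nested by inclusion, and $u\nest I$ when the letter of $u$ lies in $I$. There is no further orthogonality. A container for $u$ in $I$ is obtained by deleting the letter of $u$ from $I$. Wedges are given by intersection.

For the second structure, add a maximal domain $S$, and a domain $u^*$ for each $u$. Declare that $v\nest u^*$ when $v$ is adjacent to $u$, and that $u^*\perp u$. Then $u$ and $u^*$ are each other's clean containers in $S$. No containers are needed inside $u^*$, because $\Gamma$ has no triangles.

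We check the remaining axioms for both structures at once. Consistency holds for transverse vertices because they are never both in the support of a point. It is trivial for pairs involving a one-point coordinate space, and so is bounded geodesic image. Two points differ in at most four coordinates, which gives large links and uniqueness. For partial realisation, use the tuple with the prescribed coordinates and with base vertices elsewhere.
\end{proof}

To control \emph{all} HHS structures on $\cZ$, we use asymptotic cones. An $\mathbb R$--tree is \emph{furry} if removing any point leaves at least three components. Asymptotic cones of the $3$--regular tree are furry. We need the following facts; see \cite[Sections 2 and 4.1]{FS} for a summary.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:cone} A coarse median of finite rank on a geodesic space induces a median of finite rank on each asymptotic cone. After a bi-Lipschitz change of metric, the cone is a complete median metric space with this median \cite[Theorem 6.9]{Bow18}.
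\item\label{M:cube} A connected complete median metric space of finite rank at least $3$ contains a homeomorphic copy of $[0,1]^3$ \cite[Proposition 5.6]{Bow16}.
\item\label{M:furry} A continuous injective map with closed image, from a product of two furry $\mathbb R$--trees to a complete median metric space of rank at most $2$, is a median homomorphism \cite[Proposition 4.8]{Bow18}.
\end{enumerate}

\begin{prop}\label{prop:counterexample}
No HHS structure on $\cZ$ has bounded ladders.
\end{prop}

\begin{proof}
Fix any HHS structure on $\cZ$, with coarse median $\mu$.

\smallskip
\textbf{Bounding the rank.} The support of any point omits one of the three letters. So $\cZ$ is the union of three subspaces, each of which embeds isometrically in a product of two trees. Any asymptotic cone of $\cZ$ is therefore a union of three closed sets, each embedded in a product of two $\mathbb R$--trees. Its compact subsets have topological dimension at most $2$, so it contains no copy of $[0,1]^3$.

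This has two consequences. First, by \ref{M:cone} and \ref{M:cube}, the median induced by $\mu$ on any asymptotic cone has rank at most $2$. Second, there is $\beta_0$ such that no three pairwise orthogonal domains all have coordinate spaces of diameter greater than $\beta_0$. Otherwise, the standard product regions of such triples \cite[Section 5]{BHS} would contain uniformly quasi-isometrically embedded boxes $[0,r]^3$ with $r\to\infty$. These would give a copy of $[0,1]^3$ in some asymptotic cone.

\smallskip
\textbf{Approximate rectangles.} Fix $k$, and let $\Gamma_k$ be the finite subgraph of $\Gamma$ spanned by the vertices with index at most $k$. For $r\in\mathbb N$ and $u\in\Gamma_k$, choose $p_u\in\cZ$ with support $\{u\}$ and $d(o,p_u)=r$. For an edge $uv$, let $p_{uv}\in\cT_u\times\cT_v$ have the $u$--coordinate of $p_u$ and the $v$--coordinate of $p_v$. Consider the finite list of pairs of points
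\begin{equation}\label{eq:pairs}
\big(o,\ \mu(o,p_u,p_v)\big),\qquad\big(p_u,\ \mu(o,p_u,p_{uv})\big),
\end{equation}
where $(u,v)$ ranges over the oriented edges of $\Gamma_k$. Let $\varepsilon(r)$ be the largest distance between the two points of a pair.

Take the asymptotic cone based at $o$, with scaling factors $1/r$ and ultrafilter $\omega$. The limit of $\cT_u\times\cT_v$ is a closed, isometrically embedded product of two furry trees. By \ref{M:furry}, the median induced by $\mu$ restricts on it to the coordinatewise median. For the coordinatewise median, the two points of each pair in \eqref{eq:pairs} coincide. Hence $\lim_\omega\varepsilon(r)/r=0$.

\smallskip
\textbf{Finding the ladder.} Let $L>\beta_0$ be large. We claim that, for $\omega$--almost every $r$, each $u\in\Gamma_k$ has a domain $U_u$ such that
\[
d_{U_u}(o,p_u)\geq L\qquad\text{and}\qquad d_{U_u}(y,y')\le\tfrac13\,d_{U_u}(o,p_u)\ \text{ for all pairs $(y,y')$ in \eqref{eq:pairs}}.
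\]
Suppose that there is no such domain for some $u$ and $r$. Then every $U$ with $d_U(o,p_u)\geq L$ satisfies $d_U(o,p_u)<3d_U(y,y')$ for some pair in the list. Sum over these $U$, and apply the distance formula with thresholds $L$ and $L/3$. This gives $r\le C(\varepsilon(r)+1)$, with $C$ independent of $r$. That inequality fails for $\omega$--almost every $r$, which proves the claim.

Fix such an $r$, and let $uv$ be an edge of $\Gamma_k$. Up to an error depending only on $E$, the closest point projection to $[o,p_u]_{U_u}$ sends $p_v$ into the first third of this geodesic, and sends $p_{uv}$ into the last third. Since $L$ is large, $[o,p_v]_{U_u}$ and $[p_u,p_{uv}]_{U_u}$ are at distance at least $L_0$. Symmetrically, so are $[o,p_u]_{U_v}$ and $[p_v,p_{uv}]_{U_v}$. By Lemma~\ref{lem:crossing}, $U_u\perp U_v$.

In particular $U_{a_i}\perp U_{b_j}$ for $i<j\le k$. Both $U_{a_i}$ and $U_{b_i}$ are orthogonal to $U_{c_i}$, so by the choice of $\beta_0$ they are not orthogonal to each other. We have found a ladder of length $k$ whose coordinate spaces have diameter at least $L$. Both $k$ and $L$ can be taken arbitrarily large.
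\end{proof}

Theorem~\ref{intro:counterexample} follows from Lemma~\ref{lem:example-hhs}, Proposition~\ref{prop:counterexample} and Theorem~\ref{intro:equivalence}.

\subsection{Connection to lattice theory}
In an ortholattice, $a\perp b$ means $a\le b^\perp$. The ortholattice is \emph{orthomodular} if $a<b$ implies $a^\perp\wedge b\neq0$.

\begin{cor}\label{cor:lattice}
Let $\mathfrak L$ be an ortholattice in which chains have at most $N$ non-zero elements. There are an orthomodular lattice $\mathfrak L_1$, in which chains have at most $N^2$ non-zero elements, and an injection $\mathfrak L\to\mathfrak L_1$ preserving $\le$, $\perp$ and their negations.
\end{cor}

\begin{proof}
We may assume that $0\neq1$. Apply Subsections~\ref{subsec:gaps} and~\ref{subsec:wedges} with $\fB=\mathfrak L-\{0\}$, and with $\cF$ the family of intervals $(0,a]$. This family is closed under intersections because $\mathfrak L$ has finite height, and it contains $\{a\}^\perp=(0,a^\perp]$. For $a\neq0$ the interval $(0,a]$ is a piece, since none of its elements is orthogonal to $a$.

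Let $\mathfrak L_1$ be the set of links of $\bar X$, ordered by inclusion. By Proposition~\ref{prop:wedges} and Lemma~\ref{lem:wedges-imply}.(2), its elements are exactly the sets $\Lk(\Lambda)$, where $\Lambda$ is any set of vertices. They therefore form an ortholattice with complementation $\Lambda\mapsto\Lk(\Lambda)$. It is orthomodular by Lemma~\ref{lem:wedges-imply}.(3), and Lemma~\ref{lem:wedges-imply}.(1) bounds its chains. Send $0$ to the empty link, and send $a\neq0$ to $\bar X_{(0,a]}$. By \eqref{eq:relations}, this map has the required properties.
\end{proof}

The question in \cite[Section 10]{HMS} also asks when the height can be kept equal to $N$, and when a cofinite group action on $\mathfrak L$ extends to a cofinite action on $\mathfrak L_1$. We do not settle these two refinements for abstract lattices.

\begin{thebibliography}{BHMS24}

\bibitem[ABD21]{ABD} C.~Abbott, J.~Behrstock and M.~G. Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

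\bibitem[BHMS24]{BHMS} J.~Behrstock, M.~Hagen, A.~Martin and A.~Sisto, \emph{A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups}, J. Topol. \textbf{17} (2024).

\bibitem[BHS19]{BHS} J.~Behrstock, M.~Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. \textbf{299} (2019).

\bibitem[BR20]{BR} F.~Berlai and B.~Robbio, \emph{A refined combination theorem for hierarchically hyperbolic groups}, Groups Geom. Dyn. \textbf{14} (2020).

\bibitem[Bow14]{Bow14} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem[Bow16]{Bow16} B.~H. Bowditch, \emph{Some properties of median metric spaces}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem[Bow18]{Bow18} B.~H. Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. \textbf{293} (2018).

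\bibitem[DP95]{DP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995).

\bibitem[DHS17]{DHS} M.~G. Durham, M.~Hagen and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017).

\bibitem[DHS20]{DHS2} M.~G. Durham, M.~Hagen and A.~Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{24} (2020).

\bibitem[FS25]{FS} E.~Fioravanti and A.~Sisto, \emph{On uniqueness of coarse median structures}, arXiv:2502.13865.

\bibitem[HMS23]{HMS} M.~Hagen, G.~Mangioni and A.~Sisto, \emph{A combinatorial structure for many hierarchically hyperbolic spaces}, arXiv:2308.16335.

\bibitem[HS20]{HS} M.~Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. \textbf{236} (2020).

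\bibitem[HSS25]{HSS} J.~Harding and R.~Salinas Schmeis, \emph{Remarks on orthogonality spaces}, arXiv:2505.13871.

\bibitem[Kal77]{Kal} G.~Kalmbach, \emph{Orthomodular lattices do not satisfy any special lattice equation}, Arch. Math. (Basel) \textbf{28} (1977).

\bibitem[PS23]{PS} H.~Petyt and D.~Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. \textbf{17} (2023).

\end{thebibliography}

\end{document}
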